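# The Untruncated Double-Commutator Flow and the Exact N-Diagonalization of Spin-Boson Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bru, Metraud and de Siqueira Pedra used a truncated Brockett–Wegner flow to bring generalized spin-boson Hamiltonians into a form that conserves the boson number, up to an error of third order in the coupling. We remove this error. Under weaker hypotheses, with no smallness or Hilbert–Schmidt assumption and no uniform gap, we construct an exact N-diagonalization. We expand it to all orders in polynomials of the occupation numbers, with remainders of optimal order. We also solve the untruncated flow for all times and all couplings. For finite-dimensional quantum systems it converges to an exact N-diagonalization under an infrared condition alone. For infinite-dimensional systems we show that convergence can fail, even for an arbitrarily small coupling of rank two.

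## 1. Introduction

**Quantum systems coupled to bosonic modes.** A laser-driven trapped ion, or an atom in a cavity, is commonly modeled by a few levels coupled linearly to an oscillator. Away from resonance, one replaces this model by an effective Hamiltonian that conserves the number of bosons and is computed order by order. See [BDL] for the finite-dimensional theory of such expansions. For an oscillator the coupling grows like the square root of the occupation number, so it is never uniformly small.

**Generalized spin-boson models.** Bru, Metraud and de Siqueira Pedra [BMP] consider countably many such systems, each possibly infinite-dimensional:
$$
\mathrm H_0\doteq\sum_k H_k,\qquad H_k\doteq h_k+\mu_k n_k+X_ka_k+X_k^*a_k^*,\qquad n_k\doteq a_k^*a_k. \tag{1.1}
$$
Put $\mathrm N\doteq\sum_kn_k$, $\lambda_k\doteq\|X_k\|$ and $\Lambda^2\doteq\sum_k\lambda_k^2$. An operator is *N-diagonal* if it commutes with $\mathrm N$. Their main result [BMP, Theorem 3.3] gives a unitary $\mathrm U^{\rm tr}$ and an N-diagonal operator $\mathrm H^{\rm tr}$, affine in the $n_k$, with
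$$
\big\|(\mathrm U^{\rm tr}\mathrm H_0\mathrm U^{{\rm tr}*}-\mathrm H^{\rm tr})(\mathrm N+1)^{-3/2}\big\|\le D\alpha^{-2}\Lambda^3e^{D\Lambda/\alpha}. \tag{1.2}
$$
It assumes a commutation property of $\mu_k$, a uniform gap $\alpha>0$, and that each $X_k$ is small in Hilbert–Schmidt norm.

In [BMP, Section 3.3.3] they propose an iteration whose second step should give a fifth-order error. They also raise the possibility of an exact identity
$$
\mathrm U\mathrm H_0\mathrm U^*=\sum_k\Big(\tilde h_k+\sum_{j\ge1}\tilde\mu_{k,j}\,n_k^j\Big). \tag{1.3}
$$

**Double-commutator flows.** Estimate (1.2) comes from the Brockett–Wegner equation [Br, W, BB]
$$
\partial_t\mathrm H_t=[\mathrm H_t,[\mathrm H_t,\mathrm N]], \tag{1.4}
$$
truncated so as to keep the form (1.1). We do not truncate it. Each $H_k$ is block tridiagonal with respect to $n_k$, and on such operators (1.4) is a Toda lattice with operator entries.

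This algebraic structure is known. The Toda lattice is a double-commutator flow [BBR] and is solved by the QR factorization of an exponential [S]. See [DLT] for bounded operators, [IV, Z] for unbounded scalar Jacobi matrices, and [AT] for finite banded matrices. Mielke [M] applied the flow to the one-mode spin-boson model. Taking the existence of a solution for granted, he argued that its off-diagonal entries tend to zero. Knetter and Uhrig [KU] gave a formal block version and used it to generate perturbation series. We add the analysis for unbounded operators with operator entries, the limiting unitary for infinitely many sites, and estimates valid at all occupation numbers.

**Main results.**

- The flow (1.4) has a global solution for every Hamiltonian (1.1) defined in [BMP, Theorem 2.2]. For finite-dimensional systems satisfying an infrared condition, it converges to an exact N-diagonalization. No gap, commutation or smallness hypothesis is needed (Theorem 3.1).
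- In any dimension, and under weaker hypotheses than those of (1.2), there is an exact N-diagonalization with an expansion to all orders (Theorem 3.2). It yields (1.3). It also improves the error in (1.2) to fourth order, with the same $\mathrm H^{\rm tr}$ and the weight $(\mathrm N+1)^{-2}$ (Corollary 3.3).
- The orders of these remainders are optimal (Theorem 3.4).
- In infinite dimension the flow may fail to converge under all the hypotheses of [BMP]. In our example, no scheme that respects the conservation laws can produce an exact N-diagonalization (Theorem 3.5).

**Structure of the paper.** Section 2 gives the framework and Section 3 the main statements. Section 4 solves the flow at one site. Section 5 gives the one-site estimates in the presence of a gap. Section 6 passes to infinitely many sites, and Section 7 treats the two examples.

**General notation.** The letter $D$ denotes universal constants, which may change from line to line. A dot is a time derivative. Tensor products with identities are omitted. The phrase "$H\ge\beta$ on $\mathcal V$" means $\langle\psi,H\psi\rangle\ge\beta\|\psi\|^2$ for $\psi\in\mathcal V\cap\mathcal D(H)$, and similarly for $\le$.

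## 2. Generalized Spin-Boson Models

The index $k$ runs over $\mathbb N$ or a finite set. Let $\mathfrak h_k$ be a separable Hilbert space with a unit vector $\varsigma_k$. Let $h_k=h_k^*$, $\mu_k=\mu_k^*$ and $X_k$ be bounded operators on it. Then $H_k$ acts on $\mathfrak f_k\doteq\mathfrak h_k\otimes\ell^2(\mathbb N_0)$.

The full space $\mathfrak F$ is the tensor product of the $\mathfrak f_k$ with reference vectors $\xi_k\doteq\varsigma_k\otimes|0\rangle$. Let $\mathcal D_\infty$ be the span of the product vectors that have finitely many bosons and almost all factors equal to $\xi_k$. Sums with $c_k$ or $\alpha_k$ in a denominator are restricted to sites with $X_k\ne0$.

**Condition 2.1 (Standing hypotheses).**

- (S1) $h_k=u_k+v_k$ with $u_k,v_k$ bounded and self-adjoint, $u_k\varsigma_k=0$ for large $k$, and $\sum_k(\|v_k\|+\|(u_k)_-\|)<\infty$.
- (S2) $\mu_k\ge c_k\ge0$, with $c_k>0$ if $X_k\ne0$, and $\sum_k\lambda_k^2(1+c_k^{-1})<\infty$.

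Under this condition, $\mathrm H_0$ and $\mathrm H_{\rm fr}\doteq\sum_k(h_k+\mu_kn_k)$ are essentially self-adjoint on $\mathcal D_\infty$ and bounded below, and their closures have the same domain [BMP, Section 5.3]. By (S1), the numbers $\inf\sigma(h_k)$ and
$$
\eta_k\doteq\langle\varsigma_k,h_k\varsigma_k\rangle-\inf\sigma(h_k)
$$
are absolutely summable.

For self-adjoint operators $T_k$ on $\mathfrak f_k$, we write $\sum_kT_k$ for the strong resolvent limit of the partial sums. This agrees with the definition of $\mathrm H_0$, whose partial sums converge on the core $\mathcal D_\infty$.

**Condition 2.2 (Gap hypotheses).** For every $k$ with $X_k\ne0$:

- (G1) There is an orthogonal projection $\pi_k$ commuting with $h_k,\mu_k,X_k$, such that $\pi_kX_k=X_k$ and $\pi_k\mu_k$ commutes with $h_k$ and $X_k$.
- (G2) $\mu_k\pm2h_k\ge\alpha_{k,\pm}$ for real numbers with $\alpha_k\doteq\frac12(\alpha_{k,+}+\alpha_{k,-})>0$.

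Moreover, $\Theta^2\doteq\sum_k\theta_k^2<\infty$, where $\theta_k\doteq\lambda_k/\alpha_k$.

Hypothesis (G1) is automatic for scalar $\mu_k$. The hypotheses BW0–BW4 of (1.2) imply both conditions: take for $\pi_k$ the central projection generating the ideal $\mathscr A_k$ of [BMP]. We have dropped the smallness and Hilbert–Schmidt assumptions, and replaced $\inf_k\alpha_k>0$ by $\Theta<\infty$.

## 3. Exact N-Diagonalization via Double-Commutator Flows

### 3.1 The flow on operator-valued coefficients

Operators at different sites commute, so (1.4) splits into one equation per site. We drop the index $k$. Let $A_n$ and $B_n$ be the $(n,n)$ and $(n,n+1)$ entries of a self-adjoint block tridiagonal matrix, with $B_{-1}\doteq0$. The site equation is
$$
\dot A_n=2(B_{n-1}^*B_{n-1}-B_nB_n^*),\qquad \dot B_n=A_nB_n-B_nA_{n+1}, \tag{3.1}
$$
with $A_n(0)=h+\mu n$ and $B_n(0)=\sqrt{n+1}\,X$. A solution has *linear growth* if $\|A_n\|+\|B_n\|=O(n+1)$, locally uniformly in $t$.

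### 3.2 Main results

**Theorem 3.1 (The untruncated flow).** *Assume Condition 2.1.*

*(i) At each site, (3.1) has a unique global solution of linear growth. It consists of the entries of $H_{k,t}\doteq Q_{k,t}^*H_kQ_{k,t}$, with $Q_{k,t}$ unitary. The products $\mathrm U_t\doteq\prod_kQ_{k,t}^*$ form a strongly continuous family of unitaries, and*
$$
\mathrm H_t\doteq\mathrm U_t\mathrm H_0\mathrm U_t^*=\sum_kH_{k,t}.
$$
*Equation (1.4) holds for the quadratic form of $\mathrm H_t$: for $\varphi,\psi\in\mathcal D_\infty$,*
$$
\langle\varphi,\mathrm H_t\psi\rangle=\langle\varphi,\mathrm H_0\psi\rangle+\int_0^t\sum_k\langle\varphi,[H_{k,\tau},[H_{k,\tau},n_k]]\psi\rangle\,d\tau. \tag{3.2}
$$

*(ii) Suppose that every $\mathfrak h_k$ is finite-dimensional and that*
$$
\sum_k\big(\eta_k/c_k+\lambda_k^2/c_k^2\big)<\infty, \tag{3.3}
$$
*which is automatic if $\inf_kc_k>0$. Then $\mathrm U_t$ converges strongly to a unitary $\mathrm U_\infty$, and*
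$$
\mathrm U_\infty\mathrm H_0\mathrm U_\infty^*=\sum_kF_k(n_k),\qquad F_k(n)\doteq\lim_{t\to\infty}A_{k,n}(t).
$$

**Theorem 3.2 (Exact N-diagonalization and expansion to all orders).** *Assume Conditions 2.1–2.2. There are a unitary $\mathrm U$ and bounded self-adjoint operators $F_k(n)$ on $\mathfrak h_k$ with the following properties.*

*(i) $\mathrm U\mathrm H_0\mathrm U^*=\sum_kF_k(n_k)$, and this operator has domain $\mathcal D(\mathrm H_0)$.*

*(ii) $\|(\mathrm U-1)(\mathrm N+1)^{-1/2}\|\le D\Theta$.*

*(iii) There are polynomials $f_{k,j}$ of degree at most $j$, whose coefficients are self-adjoint operators on $\mathfrak h_k$ and homogeneous of degree $2j$ in the coupling, such that*
$$
\mathrm H^{(p)}\doteq\mathrm H_{\rm fr}+\sum_k\sum_{j=1}^pf_{k,j}(n_k)
$$
*satisfies, for every integer $p\ge1$ and every $s\in[p,p+1]$,*
$$
\big\|(\mathrm U\mathrm H_0\mathrm U^*-\mathrm H^{(p)})(\mathrm N+1)^{-s}\big\|\le D^s\sum_k\frac{\lambda_k^{2s}}{\alpha_k^{2s-1}}. \tag{3.4}
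$$

*(iv) If every $\mathfrak h_k$ is finite-dimensional, then $\mathrm U$ is the strong limit of $\mathrm U_t$.*

**Proof of Theorems 3.1–3.2.** Section 6.2 derives both from the one-site results of Sections 4–5. ∎

The operator in (3.4) is defined on $\mathcal D_\infty$ and extended by continuity. The polynomials are computed by the recursion (5.10).

For one site, the spectral theorem alone provides some N-diagonalizing unitary. The content of the theorems is that the flow produces one, and that (ii) and (3.4) hold. In infinite dimension, our $\mathrm U$ is given by the flow at low occupation numbers and by a non-canonical spectral construction at high ones. Theorem 3.5 shows that the flow alone cannot suffice.

The operator $\mathrm H^{\rm tr}=\sum_k(h_{k,\infty}+\mu_{k,\infty}n_k)$ in (1.2) is the limit of the truncated flow
$$
\dot h_t=-2X_tX_t^*,\qquad\dot\mu_t=2[X_t^*,X_t],\qquad\dot X_t=(h_t-\tfrac12\mu_t)X_t-X_t(h_t+\tfrac12\mu_t). \tag{3.5}
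$$

**Corollary 3.3 (Comparison with the truncated flow).** *Assume Conditions 2.1–2.2. Suppose that (3.5) has global solutions with $\|X_{k,t}\|\le\lambda_ke^{-\alpha_kt/2}$, as obtained for small coupling in [BMP, Theorem 3.1]. Then (3.4) holds for all $s\in[1,2]$ with $\mathrm H^{\rm tr}$ in place of $\mathrm H^{(1)}$.*

**Proof.** Combine (3.4) with Lemma 5.6. ∎

For $s=3/2$ this is (1.2) for our unitary, without the exponential and with $\sum_k\lambda_k^3$ in place of $\Lambda^3$. For $s=2$ the error is of fourth order. The case $p=2$, $s=5/2$ of (3.4) gives a fifth-order estimate of the kind anticipated in [BMP]. For $K$ ions with a uniform gap and the usual scaling $\lambda_k=O(K^{-1/2})$, the right side of (3.4) is $O(K^{1-s})$, whereas that of (1.2) need not decay with $K$.

Identity (1.3) also follows. We have $\|F_k(n)\|=O(n+1)$ by (5.5), so
$$
z\mapsto\sum_nF_k(n)\Big(\frac{\sin\pi(z-n)}{\pi(z-n)}\Big)^4
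$$
is an entire function that interpolates $F_k$. Its Taylor series gives (1.3) on $\mathcal D_\infty$. The perturbative series $\sum_jf_{k,j}(n)$ cannot serve this purpose, as the next theorem shows.

**Theorem 3.4 (Optimality).** *Consider one site with $\mathfrak h=\mathbb C^2$, $h=0$, $\mu=1$ and $X=\lambda|e_1\rangle\langle e_2|$.*

*(i) The series $\sum_jf_j(n)$ diverges whenever $4\lambda^2(n+1)>1$.*

*(ii) Fix $p\ge1$, $s\in[p,p+1]$ and $L>0$. There is $c>0$ such that, for all small $\lambda$, all unitaries $U$ with $\|(U-1)(\mathrm N+1)^{-1/2}\|\le L\lambda$, and all matrix polynomials $\mathcal P$ of degree at most $p$,*
$$
\|(U\mathrm H_0U^*-\mathcal P(\mathrm N))(\mathrm N+1)^{-s}\|\ge c\lambda^{2s}.
$$

**Theorem 3.5 (An obstruction in infinite dimension).** *There is a one-site model with $\mu=1$, $\|h\|=1/4$ and $X=\lambda X^\circ$, where $X^\circ$ has rank two, such that for every $\lambda\in(0,1/2]$:*

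*(i) no unitary in the von Neumann algebra generated by $\mathrm H_0$ and $\mathrm N$ makes $\mathrm H_0$ N-diagonal;*

*(ii) $\mathrm U_t$ does not converge strongly to a unitary.*

**Proof of Theorems 3.4–3.5.** See Section 7. ∎

For small $\lambda$, the model of Theorem 3.5, completed by uncoupled sites, satisfies all the hypotheses of (1.2).

### 3.3 Example: the van Hove model

Take $\mathfrak h_k=\mathbb C$, $h_k=0$ and $X_k=\lambda_k$. Then $B_{k,n}(t)=\sqrt{n+1}\,\lambda_ke^{-\mu_kt}$, and $\mathrm U_t^*$ maps the vacuum to a coherent vector with mean boson number
$$
\sum_k\lambda_k^2\mu_k^{-2}(1-e^{-\mu_kt})^2.
$$
If $\sum_k\lambda_k^2/\mu_k^2=\infty$, this vector tends weakly to zero. So in this model (3.3), with $c_k=\mu_k$, is necessary for the flow to converge.

## 4. The Flow on Block Jacobi Operators

In Sections 4 and 5 we work on $\mathfrak f=\mathfrak h\otimes\ell^2(\mathbb N_0)$. Let $\Pi_n$ be the projection onto $\mathrm N=n$, whose range we identify with $\mathfrak h$. Let $\mathcal V_n$ be the range of $\Pi_0+\dots+\Pi_n$, with $\mathcal V_n\doteq\{0\}$ for $n<0$.

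A *block Jacobi operator* is a self-adjoint $H$ whose domain contains every $\mathcal V_n$ and such that $\Pi_mH\Pi_n=0$ for $|m-n|>1$. By the closed graph theorem, every power of $H$ is bounded on $\mathcal V_n$. Throughout this section, $H$ is such an operator and is bounded below.

### 4.1 Global existence and uniqueness

The following construction is the QR method of [S, DLT], written in terms of subspaces.

**Proposition 4.1 (Global solution).** *For $t\ge0$ the space $e^{-tH}\mathcal V_n$ is closed. Let $P_n(t)$ be the orthogonal projection onto it. There is a strongly continuous family of unitaries $Q_t$, with $Q_0=1$, such that $q_n\doteq Q_t\Pi_n$ has range $\operatorname{Ran}(P_n-P_{n-1})$. The operator $Q_t^*HQ_t$ is block Jacobi, its entries $A_n,B_n$ solve (3.1), and*
$$
\dot P_n=-(1-P_n)HP_n-P_nH(1-P_n)=-q_nB_nq_{n+1}^*-q_{n+1}B_n^*q_n^*, \tag{4.1}
$$
$$
\dot q_n=(\dot P_n-\dot P_{n-1})q_n=q_{n-1}B_{n-1}-q_{n+1}B_n^*. \tag{4.2}
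$$
*Every bounded operator commuting with $H$ and $\mathrm N$ commutes with $Q_t$.*

**Proof.** *Step 1.* Let $G_t$ be the restriction of $e^{-tH}$ to $\mathcal V_n$. Both $G_t$ and $HG_t$ are smooth in norm for $t\ge0$. Jensen's inequality gives $\|G_t\psi\|\ge e^{-t\langle\psi,H\psi\rangle}$ for unit $\psi\in\mathcal V_n$, so $G_t$ is bounded below. Hence its range is closed, and $P_n=G(G^*G)^{-1}G^*$ and $HP_n$ are smooth.

Differentiating $(1-P_n)G=0$ gives $\dot P_nP_n=-(1-P_n)HP_n$. Since $\dot P_n=\dot P_nP_n+P_n\dot P_n$, the first equality in (4.1) follows.

*Step 2.* Put $p_n\doteq P_n-P_{n-1}$. For a smooth family of orthogonal projections $p$, the solution of $\dot Z=[\dot p,p]Z$ with $Z(0)=1$ is unitary and satisfies $Zp(0)Z^*=p(t)$ [K, Sections II.4.2 and II.6.2]. Apply this to $p_n$ and put $q_n\doteq Z\Pi_n$. Then $q_n$ is an isometry onto $\operatorname{Ran}p_n$. Moreover $\dot q_n=\dot p_nq_n$, because $p_n\dot p_np_n=0$.

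The operator $e^{-tH}$ is bounded with dense range, so $\bigcup_ne^{-tH}\mathcal V_n$ is dense. Thus $Q_t\doteq\sum_nq_n(t)$ is unitary. Strong continuity and the commutation property are clear from the construction.

*Step 3.* We have $H\operatorname{Ran}P_n\subseteq\operatorname{Ran}P_{n+1}$. So $Q_t^*HQ_t$ is block Jacobi, that is,
$$
Hq_n=q_{n-1}B_{n-1}+q_nA_n+q_{n+1}B_n^*. \tag{4.3}
$$
This gives the second equalities in (4.1) and (4.2). Finally, (4.2) and (4.3) yield
$$
\dot A_n=\dot q_n^*Hq_n+(Hq_n)^*\dot q_n=2(B_{n-1}^*B_{n-1}-B_nB_n^*),
$$
$$
\dot B_n=\dot q_n^*Hq_{n+1}+(Hq_n)^*\dot q_{n+1}=A_nB_n-B_nA_{n+1}.\qquad∎
$$

**Lemma 4.2 (Conservation of energy bounds).** *If $H\le\beta$ on $\mathcal V_n$, then $H\le\beta$ on $\operatorname{Ran}P_n(t)$. If $H\ge\beta$ on $\mathcal V_n^\perp$, then $H\ge\beta$ on $\ker P_n(t)$.*

**Proof.** The Rayleigh quotient of $e^{-tH}\psi$ is non-increasing in $t$, since its derivative is $-2$ times a variance. This proves the first assertion. For the second, note that $\phi\in\ker P_n(t)$ implies $e^{-tH}\phi\in\mathcal V_n^\perp$. ∎

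In particular, if $H\le C(n+1)$ on $\mathcal V_n$ for all $n$, as is the case for $H_k$, the solution has linear growth uniformly in $t$.

**Lemma 4.3 (Uniqueness).** *Two solutions of (3.1) with linear growth and the same initial data coincide.*

**Proof.** Fix a compact time interval. Let $\delta_n(t)$ be the largest norm of a difference of corresponding entries with index at most $n$. For some $C$,
$$
\delta_n(t)\le C(n+1),\qquad\delta_n(t)\le C(n+1)\int_0^t\delta_{n+1}(\tau)\,d\tau.
$$
Iterating $j$ times gives $\delta_n(t)\le C(n+j+1)\binom{n+j}{j}(Ct)^j$. This tends to zero as $j\to\infty$ if $Ct<1$. Finitely many repetitions cover the interval. ∎

### 4.2 Long-time behavior

By (4.1), $\|B_n\|=\|\dot P_n\|$. Suppose that $B_{n-1}$ and $B_n$ decay exponentially. Then $q_n$ and $A_n$ converge in norm, by (4.2) and (3.1). Since $H$ is closed, (4.3) gives
$$
Hq_n(\infty)=q_n(\infty)A_n(\infty). \tag{4.4}
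$$

**Proposition 4.4 (Convergence).** *If the $\Pi_n$ have finite rank and $H$ has compact resolvent, then $Q_t$ converges strongly to a unitary $Q_\infty$, and $Q_\infty^*HQ_\infty=\bigoplus_nA_n(\infty)$.*

**Proof.** Let $E_1<E_2<\cdots$ be the eigenvalues of $H$, with eigenprojections $\mathcal E_j$. Choose a basis $(\psi_i)$ of $\mathcal V_n$ adapted to the decreasing subspaces $\mathcal V_n\cap\ker(\mathcal E_1+\dots+\mathcal E_j)$. If $j(i)$ is the least $j$ with $\mathcal E_j\psi_i\neq0$, the vectors $\mathcal E_{j(i)}\psi_i$ are linearly independent.

The vectors $e^{-t(H-E_{j(i)})}\psi_i$ form a basis of $\operatorname{Ran}P_n(t)$. They converge to $\mathcal E_{j(i)}\psi_i$, and their derivatives decay exponentially. Therefore $\dot P_n$ decays exponentially. Hence $Q_t$ converges strongly to an isometry $Q_\infty$, and (4.4) holds for all $n$.

It remains to show that $Q_\infty$ is onto. Let $\phi\in\operatorname{Ran}\mathcal E_j$. The projection $\mathcal E_1+\dots+\mathcal E_j$ has finite rank, so it maps the dense space $\bigcup_n\mathcal V_n$ onto its range. Pick $\psi\in\mathcal V_n$ with image $\phi$. Then $e^{-t(H-E_j)}\psi\to\phi$, so $\phi\in\operatorname{Ran}P_n(\infty)=Q_\infty\mathcal V_n$. ∎

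This section does not require the ranges of the $\Pi_n$ to have equal dimension. It therefore also covers a finite-dimensional system coupled to finitely many modes of positive frequency.

## 5. One Site in the Presence of a Gap

### 5.1 Preliminary study

Fix a site satisfying (G1)–(G2). Put $\lambda\doteq\|X\|>0$, $\theta\doteq\lambda/\alpha$ and $W\doteq Xa+X^*a^*$.

We make three reductions. On $\ker\pi$ the coupling vanishes and there is nothing to do, so we assume that $\mu$ commutes with $h$ and $X$. Adding a constant to $h$, we assume $\alpha_+=\alpha_-=\alpha$. Finally, we split $\mathfrak h$ into finitely many spectral subspaces of $\mu$ and treat each separately, using only $\|X\|\le\lambda$ on it. We may thus assume that, for some number $\omega\ge\alpha$,
$$
\pm h\le\tfrac12(\mu-\alpha),\qquad\omega\le\mu\le\omega+\varepsilon,\qquad\varepsilon\doteq\min\{\lambda^2/\alpha,\ \alpha/16\}. \tag{5.1}
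$$
In particular, $\|h\|\le\omega/2$.

For $z\in\mathbb C$ let
$$
H(z)\doteq h+\mu\mathrm N+zW,\qquad T_n(z)\doteq H(z)-(n+\tfrac12)\mu,\qquad H\doteq H(1).
$$
The operator $\mu$ commutes with $H(z)$ and $\mathrm N$. So for real $z$, the operators $H(z)$ and $T_n(z)$ generate the same $P_m(t)$ and $Q_t$.

**Lemma 5.1 (Separation of levels).** *If $4|z|^2\lambda^2(n+2)\le\alpha\omega$, then $\operatorname{Re}T_n(z)\le-\alpha/4$ on $\mathcal V_n$ and $\operatorname{Re}T_n(z)\ge\alpha/4$ on $\mathcal V_n^\perp$.*

**Proof.** Put $g\doteq|z|\lambda$ and $x_j\doteq\|\Pi_j\psi\|$, so that $|\langle\psi,zW\psi\rangle|\le\sum_j2g\sqrt{j+1}\,x_jx_{j+1}$.

On $\mathcal V_n$ we have $T_n(0)\le-\alpha/2-\omega(n-\mathrm N)$, and
$$
2g\sqrt{j+1}\,x_jx_{j+1}\le\omega x_j^2+\frac{g^2n}{\omega}x_{j+1}^2\qquad(j<n).
$$
On $\mathcal V_n^\perp$ we have $T_n(0)\ge\alpha/2+\omega(\mathrm N-n-1)$, and
$$
2g\sqrt{j+1}\,x_jx_{j+1}\le\omega(j-n)x_{j+1}^2+\frac{g^2(n+2)}{\omega}x_j^2\qquad(j>n),
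$$
because $(j+1)/(j-n)\le n+2$. Summing over $j$ proves both assertions. ∎

Let $M\ge0$ be the least integer with $4\lambda^2(M+2)>\alpha\omega$. Then
$$
8\theta^2(n+1)>\omega/\alpha\ge1\qquad(n\ge M). \tag{5.2}
$$

**Lemma 5.2 (Bounds along the flow).** *Put $\rho_n\doteq2\omega+\varepsilon n+2\lambda\sqrt{n+1}+\lambda^2/\omega$. For all $t\ge0$,*
$$
\|B_n(t)\|\le\lambda\sqrt{n+1}\,e^{-\alpha t/2}\qquad(n<M), \tag{5.3}
$$
$$
\|(H-\omega n)q_n(t)\|\le\rho_n\qquad(n\ge0). \tag{5.4}
$$

**Proof.** For $n<M$, Lemmas 5.1 and 4.2, applied to $T_n(1)$, give
$$
A_n-(n+\tfrac12)\mu\le-\alpha/4,\qquad A_{n+1}-(n+\tfrac12)\mu\ge\alpha/4.
$$
Since $\mu$ commutes with $B_n$, we may subtract $(n+\frac12)\mu$ from both $A_n$ and $A_{n+1}$ in the equation for $B_n$. This yields (5.3).

Next, $H\le\omega n+\rho_n$ on $\mathcal V_{n+1}$. For a unit vector $\psi\in\mathcal V_{n-2}^\perp\cap\mathcal D(H)$, write $\langle\psi,\mathrm N\psi\rangle=n-1+y$ with $y\ge0$. Then
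$$
\langle\psi,H\psi\rangle\ge-\tfrac\omega2+\omega(n-1+y)-2\lambda(\sqrt n+\sqrt y)\ge\omega n-\rho_n.
$$
By Lemma 4.2, the compression of $Q_t^*HQ_t-\omega n$ to the levels $n-1,n,n+1$ has norm at most $\rho_n$. Together with (4.3), this proves (5.4). ∎

### 5.2 Exact diagonalization

**Proposition 5.3 (One-site diagonalization).** *There is a unitary $Q$ with $Q^*HQ=\bigoplus_nF(n)$ and $Q\Pi_n=q_n(\infty)$ for $n<M$. If $\dim\mathfrak h<\infty$, then $Q=Q_\infty$. Moreover,*
$$
\|F(n)-h-\mu n\|\le96\,\alpha\theta^2(n+1),\qquad\limsup_{n\to\infty}\tfrac1n\|F(n)-h-\mu n\|\le\tfrac\alpha4, \tag{5.5}
$$
$$
\|(Q-1)(\mathrm N+1)^{-1/2}\|\le7\theta,\qquad\|\Pi_0(Q-1)\Pi_0\|\le16\theta^2. \tag{5.6}
$$
*The bounds (5.6) also hold for every $Q_t$.*

**Proof.** *Step 1: low levels.* For $n<M$, (5.3) gives (4.4), and we put $F(n)\doteq A_n(\infty)$. By (3.1) and (5.3), $F(n)-h-\mu n$ is a difference of two positive operators, each of norm at most $2\alpha\theta^2(n+1)$.

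*Step 2: high levels.* We complete $Q$ in such a way that
$$
\|F(n)-\omega n\|\le3\rho_n\qquad(n\ge M). \tag{5.7}
$$
If $\dim\mathfrak h<\infty$, then $H$ has compact resolvent, and it suffices to use Proposition 4.4 and (5.4).

Suppose that $\dim\mathfrak h=\infty$. By (4.4), the projection $P\doteq P_{M-1}(\infty)$ commutes with $H$. Let $H'$ be the part of $H$ in $\ker P$. For $\phi\in\mathcal D(H')$, the vectors $(1-P_{M-1}(t))\phi$ tend to $\phi$ in graph norm, because $P_{M-1}(t)\phi\to0$ and $HP_{M-1}(t)$ is uniformly bounded. Lemma 4.2 and the lower bound in the proof of Lemma 5.2 therefore give $H'\ge\omega M-\rho_M$. So $\sigma(H')$ is covered by the intervals
$$
I_n\doteq(\omega n-3\rho_n,\ \omega n+3\rho_n),\qquad n\ge M.
$$

Fix $t$ with $\|P-P_{M-1}(t)\|\le1/2$. For $n\ge M$ and $\psi\in\mathfrak h$, the vector $\phi=(1-P)q_n(t)\psi$ satisfies $\|\phi\|\ge\|\psi\|/2$. By (5.4), $\|(H'-\omega n)\phi\|\le2\rho_n\|\phi\|$. These vectors form an infinite-dimensional space. Hence there is $e_n\in\sigma_{\rm ess}(H')$ with $|e_n-\omega n|\le2\rho_n$. Since $\varepsilon\le\omega/16$, we have $e_n\to\infty$.

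Choose disjoint open intervals $J_e$ around the distinct values $e$ of this sequence, with $J_e\subseteq I_n$ for each of the finitely many $n$ such that $e_n=e$. The spectral subspace of $H'$ for $J_e$ is infinite-dimensional. It therefore splits into any finite number of infinite-dimensional reducing subspaces: represent $H'$ there as a multiplication operator and partition the measure space. Assign one such subspace to each $n$ with $e_n=e$. Then partition the rest of $\sigma(H')$ into Borel subsets of the $I_n$, and add the corresponding spectral subspaces.

We obtain $\ker P=\bigoplus_{n\ge M}\mathcal K_n$, where $\mathcal K_n$ is infinite-dimensional, reduces $H$, and carries spectrum in $\overline{I_n}$. Let $Q\Pi_n$ be any isometry onto $\mathcal K_n$. This gives (5.7).

Consequently, $\|F(n)-h-\mu n\|\le4\rho_n$ for $n\ge M$. By (5.1) and (5.2), $\rho_n\le24\alpha\theta^2(n+1)$ for these $n$, and $4\rho_n/n\to4\varepsilon\le\alpha/4$. This proves (5.5).

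*Step 3: distance to the identity.* For $\psi\in\mathcal V_{M-1}$, (4.2) and (5.3) give $\|\dot Q_t\psi\|\le2\lambda e^{-\alpha t/2}\|(\mathrm N+1)^{1/2}\psi\|$. Hence
$$
\|(Q-1)\psi\|\le4\theta\|(\mathrm N+1)^{1/2}\psi\|.
$$
For $\psi\perp\mathcal V_{M-1}$, (5.2) gives
$$
\|(Q-1)\psi\|\le2\|\psi\|\le\sqrt{32}\,\theta\|(\mathrm N+1)^{1/2}\psi\|.
$$
As $16+32\le49$, the first bound in (5.6) follows.

If $M=0$, the second bound follows from (5.2). If $M\ge1$, we use $q_0^*\dot q_0=0$ to write $\Pi_0\dot q_0=(\Pi_0-q_0)^*\dot q_0$. Then
$$
\|\Pi_0(Q-1)\Pi_0\|\le\tfrac12\Big(\int_0^\infty\|\dot q_0\|\,dt\Big)^2\le2\theta^2.
$$
The same argument applies to $Q_t$. ∎

### 5.3 Expansion to all orders

For real $z$, let $A_n(t,z)$ and $B_n(t,z)$ be the solution of (3.1) starting from $H(z)$. Let $\mathbb D_n$ be the disc $16\theta|z|\sqrt{n+2}<1$.

**Lemma 5.4 (Analyticity, uniformly in time).** *The functions $A_n(t,\cdot)$ and $B_n(t,\cdot)$ extend holomorphically to $\mathbb D_n$ and $\mathbb D_{n+1}$, respectively. On $\mathbb D_n$,*
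$$
\|\partial_tA_n(t,z)\|\le D\alpha^2e^{-\alpha t/2}. \tag{5.8}
$$

**Proof.** *Step 1.* We use the classical description of an evolving subspace as the graph of a solution of a Riccati equation. Fix $m\le n$ and $z\in\mathbb D_n$. On $\mathcal V_m\oplus\mathcal V_m^\perp$, write
$$
T_m(z)=\begin{pmatrix}\mathsf A&z\mathsf B\\z\mathsf B^*&\mathsf D\end{pmatrix},\qquad e^{-tT_m(z)}\big|_{\mathcal V_m}=\begin{pmatrix}x_t\\y_t\end{pmatrix}.
$$
The operator $W$ has relative bound zero with respect to the semibounded self-adjoint operator $T_m(0)$. For such a perturbation, $-T_m(z)$ generates a holomorphic semigroup that depends holomorphically on $z$ [K, Section IX.2.2]. The same holds for $-\mathsf D$. All powers of $T_m(z)$ are bounded on $\mathcal V_m$, so $x_t$ and $y_t$ are smooth for $t\ge0$, also in graph norm.

We have $\|z\mathsf B\|\le\alpha/16$. By Lemma 5.1, both $e^{t\mathsf A}$ and $e^{-t\mathsf D}$ have norm at most $e^{-\alpha t/4}$. As long as $x_t$ is invertible, $K\doteq yx^{-1}$ satisfies $K_0=0$ and
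$$
\dot K=-\mathsf DK+K\mathsf A-z\mathsf B^*+zK\mathsf BK,\qquad\dot x=-(\mathsf A+z\mathsf BK)x.
$$
If $\|K\|\le1/4$ on $[0,t]$, Duhamel's formula gives
$$
\|K_t\|\le\frac2\alpha\cdot\frac\alpha{16}\cdot\frac{17}{16}<\frac14.
$$
Meanwhile, the linear equation for $x$ keeps $x^{-1}$ bounded on bounded intervals. By continuity, $x_t$ is invertible and $\|K_t\|\le1/4$ for all $t\ge0$.

Differentiating the Riccati equation and applying Duhamel's formula again, we get
$$
e^{\alpha t/2}\|\dot K_t\|\le\frac\alpha{16}+\frac\alpha{32}\int_0^te^{\alpha\tau/2}\|\dot K_\tau\|\,d\tau.
$$
By Grönwall's lemma, $\|\dot K_t\|\le\frac\alpha{16}e^{-\alpha t/4}$.

*Step 2.* Write $K^\sharp(z)\doteq K(\bar z)^*$, and similarly for other functions of $z$. Define
$$
P_m(t,z)\doteq\begin{pmatrix}1\\K\end{pmatrix}(1+K^\sharp K)^{-1}\begin{pmatrix}1&K^\sharp\end{pmatrix}.
$$
For real $z$, this is the orthogonal projection onto the graph of $K$, which is $e^{-tH(z)}\mathcal V_m$. It is holomorphic on $\mathbb D_n$, and $\|\dot P_m\|\le D\alpha e^{-\alpha t/4}$.

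The Dyson series for $\dot q_n=(\dot P_n-\dot P_{n-1})q_n$ thus extends $q_n$ holomorphically to $\mathbb D_n$, with $\|q_n\|\le D$. For real $z$, (3.1) and (4.1) give
$$
\dot A_n=2q_n^\sharp(\dot P_{n-1}^2-\dot P_n^2)q_n,\qquad B_n=-q_n^\sharp\dot P_nq_{n+1}.
$$
These formulas provide the extensions and the bound (5.8). ∎

**Proposition 5.5 (Polynomial expansion).** *There are polynomials $f_j$ of degree at most $j$, homogeneous of degree $2j$ in the coupling, such that for all $n\ge0$, $p\ge1$ and $s\in[p,p+1]$,*
$$
\Big\|F(n)-h-\mu n-\sum_{j=1}^pf_j(n)\Big\|\le\alpha\big(D\theta^2(n+1)\big)^s. \tag{5.9}
$$

**Proof.** *Step 1.* Conjugation by $(-1)^{\mathrm N}$ changes $z$ into $-z$, so $A_n$ is even and $B_n$ is odd in $z$. Write
$$
A_n=h+\mu n+\sum_{j\ge1}z^{2j}f_j(n,t),\qquad B_n=\sqrt{n+1}\sum_{j\ge0}z^{2j+1}Y_j(n,t).
$$
All coefficients commute with $\mu$. Comparing powers of $z$ in (3.1) gives
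$$
\begin{aligned}
\dot f_j(n)&=2\sum_{i+l=j-1}\big(n\,Y_i(n-1)^*Y_l(n-1)-(n+1)\,Y_i(n)Y_l(n)^*\big),\\
\dot Y_j(n)&=[h,Y_j(n)]-\mu Y_j(n)+\sum_{i=1}^j\big(f_i(n)Y_{j-i}(n)-Y_{j-i}(n)f_i(n+1)\big),
\end{aligned} \tag{5.10}
$$
with $f_j(n,0)=0$ and $Y_j(n,0)=\delta_{j,0}X$. The factor $n$ makes the first equation correct at $n=0$ as well.

By induction, $f_j(\cdot,t)$ and $Y_j(\cdot,t)$ are polynomials on $\mathbb N_0$ of degree at most $j$. By (5.8), $A_n(t,z)$ converges uniformly on $\mathbb D_n$ as $t\to\infty$, and $\|A_n(\infty,z)-h-\mu n\|\le D\alpha$. So $f_j(n)\doteq\lim_{t\to\infty}f_j(n,t)$ exists and is again a polynomial of degree at most $j$. Cauchy's inequalities give
$$
\|f_j(n)\|\le\alpha x^j,\qquad x\doteq D_1\theta^2(n+1),
$$
with a universal constant $D_1\ge512$.

*Step 2.* If $x\le1/2$, then $1\in\mathbb D_n$ and $n<M$. Hence $F(n)=A_n(\infty,1)$, and the left side of (5.9) is at most $2\alpha x^{p+1}$.

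If $x>1/2$, then by (5.5) it is at most $\alpha\big(x+\sum_{j=1}^px^j\big)\le2\alpha(2x)^p$.

In both cases it is at most $\alpha(4x)^s$. ∎

The first term is
$$
f_1(n)=2\int_0^\infty\big(nY_0^*Y_0-(n+1)Y_0Y_0^*\big)\,dt,\qquad Y_0(t)=e^{t(h-\mu/2)}Xe^{-t(h+\mu/2)}. \tag{5.11}
$$

**Lemma 5.6 (The truncated flow to second order).** *If a global solution of (3.5) satisfies $\|X_t\|\le\lambda e^{-\alpha t/2}$, then*
$$
\|h_\infty+\mu_\infty n-h-\mu n-f_1(n)\|\le D\alpha(n+1)\min\{\theta^2,\theta^4\}.
$$

**Proof.** Put $L_t\doteq h_t-\mu_t/2$ and $R_t\doteq-h_t-\mu_t/2$. By (3.5), $\|L_t-L_0\|+\|R_t-R_0\|\le6\lambda^2/\alpha$. Also $\|e^{tL_0}\|\,\|e^{tR_0}\|\le e^{-\alpha t}$. Duhamel's formula and the triangle inequality give
$$
\|X_t-Y_0(t)\|\le\min\{12\theta^2,2\}\,\lambda e^{-\alpha t/2}.
$$
Finally, $h_\infty+\mu_\infty n-h-\mu n$ is the integral in (5.11) with $X_t$ in place of $Y_0(t)$. ∎

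## 6. Unitary Flow on Infinitely Many Sites

### 6.1 Infinite products of unitaries

The first lemma is von Neumann's convergence criterion [vN], with a parameter.

**Lemma 6.1 (Convergence of products).** *Let $Q_{k,t}$, $t\in I$, be unitaries on $\mathfrak f_k$ with*
$$
\sum_k\sup_{t\in I}|1-\langle\xi_k,Q_{k,t}\xi_k\rangle|<\infty.
$$
*Then $\prod_{k\le K}Q_{k,t}$ and its adjoint converge strongly as $K\to\infty$, uniformly in $t\in I$. The limit $\mathbf Q_t$ is unitary, and $\mathbf Q_t^*\mathrm H_0\mathbf Q_t=\sum_kQ_{k,t}^*H_kQ_{k,t}$.*

**Proof.** For a unit vector $\psi\in\mathcal D_\infty$ and large $K<K'$,
$$
\Big\|\Big(\prod_{K<k\le K'}Q_{k,t}-1\Big)\psi\Big\|^2=2\operatorname{Re}\Big(1-\prod_{K<k\le K'}\langle\xi_k,Q_{k,t}\xi_k\rangle\Big)\le2\sum_{k>K}|1-\langle\xi_k,Q_{k,t}\xi_k\rangle|.
$$
The same holds for the adjoints, so the limit is unitary. For the last assertion, conjugate the resolvent of $\sum_{k\le K}H_k$ by the $K$-th partial product and let $K\to\infty$. ∎

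Without a gap, the criterion is verified by the next estimate. It does not involve $\|h\|$, $\|\mu\|$ or $\dim\mathfrak h$.

**Lemma 6.2 (Motion of the reference vector).** *At a site with $\mu\ge c>0$, put $\epsilon\doteq\eta+2\lambda^2/c$. Then*
$$
2\int_0^\infty\|B_0(t)^*\varsigma\|^2dt\le\epsilon,\qquad|1-\langle\xi,Q_t\xi\rangle|\le\epsilon\min\{t/4,\ 24/c\}.
$$

**Proof.** *Step 1.* Add a constant to $h$ so that $\inf\sigma(h)=2\lambda^2/c$. This does not change $Q_t$. Since $\pm(Xa+X^*a^*)\le\frac c2\mathrm N+2\lambda^2/c$, we now have
$$
H\ge\tfrac c2\mathrm N,\qquad\langle\xi,H\xi\rangle=\epsilon.
$$
The first assertion follows from $\dot A_0=-2B_0B_0^*$ and $A_0\ge0$.

By (4.2), the vector $\dot Q_t\xi$ lies in $\ker P_0(t)$ and has norm $\|B_0^*\varsigma\|$. Thus $\partial_t\langle\xi,Q_t\xi\rangle=\langle\xi-Q_t\xi,\dot Q_t\xi\rangle$, and
$$
|1-\langle\xi,Q_t\xi\rangle|\le\tfrac12\Big(\int_0^t\|B_0^*\varsigma\|\,d\tau\Big)^2\le t\epsilon/4.
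$$

*Step 2.* Put $\delta^2\doteq\epsilon/c$, $E\doteq\mathbf 1[H\le c/4]$ and $\xi'\doteq\mathbf 1[H\le c/8]\xi$. Then $\|\xi-\xi'\|^2\le8\delta^2$. We claim that
$$
\|(1-P_0(t))\xi'\|\le\sqrt8\,\delta e^{-ct/8}. \tag{6.1}
$$
Let $T$ be the restriction of $1-\Pi_0$ to $\operatorname{Ran}E$. It satisfies
$$
\|Tw\|^2\le\tfrac2c\langle w,Hw\rangle\le\tfrac12\|w\|^2.
$$
Take $w\doteq e^{tH}\xi'$, $y\doteq(1-T^*T)^{-1}w$ and $v\doteq\Pi_0y=y-Ty$. Then $Ev=w$, and
$$
\|(1-E)v\|\le\|Ty\|=\|(1-TT^*)^{-1}Tw\|\le2\|Tw\|\le\sqrt8\,\delta e^{ct/8}.
$$
The vector $e^{-tH}v=\xi'+e^{-tH}(1-E)v$ belongs to $\operatorname{Ran}P_0(t)$, and $\|e^{-tH}(1-E)\|\le e^{-ct/4}$. This proves (6.1).

*Step 3.* By Step 1, (6.1) and the Cauchy–Schwarz inequality,
$$
|\langle\xi',Q_t\xi-\xi\rangle|\le\int_0^\infty\|(1-P_0)\xi'\|\,\|B_0^*\varsigma\|\,d\tau\le4\delta^2.
$$
Put $\kappa\doteq|1-\langle\xi,Q_t\xi\rangle|$, so that $\|Q_t\xi-\xi\|^2\le2\kappa$. Writing $\xi=\xi'+(\xi-\xi')$, we obtain
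$$
\kappa\le4\delta^2+4\delta\sqrt\kappa\le12\delta^2+\kappa/2.\qquad∎
$$

**Lemma 6.3 (Distance of a product to the identity).** *Suppose that the unitaries $Q_k$ satisfy (5.6) with constants $\theta_k$, and that $\Theta^2=\sum_k\theta_k^2<\infty$. Then*
$$
\Big\|\Big(\prod_kQ_k-1\Big)(\mathrm N+1)^{-1/2}\Big\|\le D\Theta.
$$

**Proof.** We may assume $\Theta\le1$. Fix $\psi\in\mathcal D_\infty$ and put
$$
\nu\doteq\|(\mathrm N+1)^{1/2}\psi\|,\qquad d_k\doteq\|(Q_1\cdots Q_k-1)\psi\|.
$$
For fixed $k$, let $R\doteq Q_1\cdots Q_{k-1}-1$ and $S\doteq Q_k-1$. Both are normal, and $R$ commutes with the operators of site $k$. We have
$$
d_k^2=\|R\psi-S^*\psi\|^2=d_{k-1}^2+\|S\psi\|^2-2\operatorname{Re}\langle SR\psi,\psi\rangle.
$$
Let $\Pi$ be the projection onto $n_k=0$ and $\Pi'\doteq1-\Pi$. Then
$$
\langle SR\psi,\psi\rangle=\langle S\Pi'\psi,R^*\psi\rangle+\langle\Pi S\Pi R\psi,\psi\rangle+\langle S\Pi R\psi,\Pi'\psi\rangle.
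$$
By (5.6) and $\|R^*\psi\|=\|R\psi\|=d_{k-1}$, its modulus is at most
$$
Dd_{k-1}\big(\theta_k\|n_k^{1/2}\psi\|+\theta_k^2\|\psi\|\big).
$$
Summing over $k$ shows that $d\doteq\sup_kd_k\le2\|\psi\|$ satisfies $d^2\le49\Theta^2\nu^2+D\Theta\nu d$. Hence $d\le D\Theta\nu$. ∎

### 6.2 Proofs of the main theorems

At sites with $X_k=0$ the flow is constant, and all unitaries are the identity.

**Proof of Theorem 3.1.** The one-site assertions are Proposition 4.1 and Lemmas 4.2–4.3. The numbers $\epsilon_k=\eta_k+2\lambda_k^2/c_k$ are summable. By Lemma 6.2, Lemma 6.1 applies on every compact time interval. This gives $\mathrm U_t$ and the formula for $\mathrm H_t$.

After adding summable constants, we have $H_{k,t}\ge0$ and $\langle\xi_k,H_{k,t}\xi_k\rangle\le\epsilon_k$. Recall the monotone convergence theorem for forms [RS, Theorem S.14]: if closed nonnegative forms increase to a densely defined form, then the limit is closed and the associated operators converge in the strong resolvent sense. Hence the form of $\mathrm H_t$ on $\mathcal D_\infty$ is $\sum_k\langle\varphi,H_{k,t}\psi\rangle$.

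Each term satisfies its site equation. For large $k$, its derivative is $-2\|B_{k,0}^*\varsigma_k\|^2\langle\varphi,\psi\rangle$. By Lemma 6.2, the $L^1$ norms of these derivatives are summable. This proves (3.2).

Under the hypotheses of (ii), Proposition 4.4 applies at every coupled site. By (3.3) and Lemma 6.2, Lemma 6.1 applies with $I=[0,\infty]$. The uniformity in $t$ lets us exchange the limit $t\to\infty$ with the product. ∎

**Proof of Theorem 3.2.** Let $Q_k$ and $F_k$ be given by Proposition 5.3, taking direct sums over the finitely many subspaces used in Section 5.1. By (5.6) and Lemma 6.1, $\mathrm U\doteq\prod_kQ_k^*$ is unitary and $\mathrm U\mathrm H_0\mathrm U^*=\sum_kF_k(n_k)$.

Assertion (ii) follows from Lemma 6.3, since $\|(\mathrm U-1)\psi\|=\|(\mathrm U^*-1)\psi\|$. Assertion (iv) follows from Lemma 6.1 with $I=[0,\infty]$, because (5.6) holds uniformly in $t$.

For the domain, put $\Delta_k(n)\doteq F_k(n)-h_k-\mu_kn$. We have $\sum_k\alpha_k\theta_k^2\le\Lambda\Theta<\infty$, and $96\theta_k^2\le1/2$ for almost all $k$. Use the first bound in (5.5) at these sites and the second at the finitely many others. This gives
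$$
\|\Delta_k(n)\|\le\tfrac12\alpha_kn+b_k,\qquad\sum_kb_k<\infty.
$$
On each joint eigenspace of the $n_k$ we have $\mathrm H_{\rm fr}\ge\sum_{k:X_k\ne0}\alpha_kn_k-C$, with $C$ independent of the eigenspace. So $\Delta\doteq\sum_k\Delta_k(n_k)$ has $\mathrm H_{\rm fr}$-bound at most $1/2$. By the Kato–Rellich theorem, $\mathrm H_{\rm fr}+\Delta$ is self-adjoint on $\mathcal D(\mathrm H_{\rm fr})=\mathcal D(\mathrm H_0)$, with core $\mathcal D_\infty$. The partial sums of $\sum_kF_k(n_k)$ converge to it on this core, which proves (i).

Finally, summing (5.9) over $k$ on each joint eigenspace, where $n_k\le\mathrm N$, proves (iii). ∎

## 7. Optimality and Obstructions

### 7.1 The Jaynes–Cummings model

**Proof of Theorem 3.4.** The Hamiltonian annihilates $e_2\otimes|0\rangle$. On the span of $e_1\otimes|n\rangle$ and $e_2\otimes|n+1\rangle$, it acts as
$$
\begin{pmatrix}n&\lambda\sqrt{n+1}\\\lambda\sqrt{n+1}&n+1\end{pmatrix}.
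$$
The direction of $e^{-t\mathrm H_0}(e_1\otimes|n\rangle)$ tends to the lower eigenvector. With $g(x)\doteq\sqrt{1/4+x}-1/2$, we therefore have
$$
F(n)=n+\operatorname{diag}\big(-g(\lambda^2(n+1)),\ g(\lambda^2n)\big).
$$
The Taylor series of $g$ has radius of convergence $1/4$, which proves (i).

Suppose that (ii) fails, so that the norm is $o(\lambda^{2s})$ along a sequence $\lambda\to0$. Put $S\doteq q_n(\infty)^*U^*\Pi_n$. By (5.6) and the hypothesis on $U$, there is $\delta>0$ such that $\|S-1\|\le1/2$ whenever $\lambda^2(n+1)\le\delta$. Uniformly for these $n$,
$$
F(n)S-S\mathcal P(n)=q_n(\infty)^*U^*\big(U\mathrm H_0U^*-\mathcal P(\mathrm N)\big)\Pi_n=o(1).
$$
Hence $\mathcal P(n)-n=S^{-1}(F(n)-n)S+o(1)$, and
$$
\operatorname{tr}\big[(\mathcal P(n)-n)^2\big]=2g(\lambda^2n)^2+o(1).
$$
The left side is a polynomial of degree at most $2p$ in $x=\lambda^2n$. By Lagrange interpolation at $2p+1$ separated nodes, these polynomials converge to a polynomial, which must equal $2g^2$ on $[0,\delta)$. This is impossible, because $g(x)^2=x-g(x)$ is not a polynomial. ∎

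### 7.2 A level that dissolves in the continuum

Mielke [M] remarks that his flow is unsuited to continuous spectra. We exhibit a failure within the hypotheses of [BMP] by placing a Friedrichs model [F] at a high occupation number.

**Proof of Theorem 3.5.** *Step 1: the model.* Let $J\doteq[-1/4,1/4]$ and $\mathfrak h\doteq\mathbb Ce_1\oplus\mathbb Ce_2\oplus L^2(J)$. Let $h$ vanish on $e_1,e_2$ and act as multiplication by $x$ on $L^2(J)$. Let $v\ge0$ be the unit vector with $v(x)^2=\frac{32}\pi\sqrt{1/16-x^2}$, and set
$$
X^\circ\doteq|e_1\rangle\langle e_2|+\tfrac1{10}|e_2\rangle\langle v|.
$$
Given $\lambda\in(0,1/2]$, choose $n$ with $2\le\lambda^2n\le9/4$. The subspace
$$
\mathcal S\doteq\big(\mathbb Ce_1\otimes|n-1\rangle\big)\oplus\big(\mathbb Ce_2\otimes|n\rangle\big)\oplus\big(L^2(J)\otimes|n+1\rangle\big)
$$
reduces $\mathrm H_0$ and $\mathrm N$. On it,
$$
\mathrm H_0-(n+1)=\begin{pmatrix}-2&\beta&0\\\beta&-1&\gamma\langle v|\\0&\gamma|v\rangle&x\end{pmatrix},\qquad\beta^2=\lambda^2n,\quad\gamma^2=\frac{\lambda^2(n+1)}{100}\le\frac1{40}.
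$$

*Step 2: the eigenvectors in $\mathcal S$ span at most one dimension.* Let $(u_1,u_2,f)$ be an eigenvector of this matrix with eigenvalue $E$. If $u_2=0$, then $f=0$ and hence $u_1=0$. So we may take $u_2=1$, and each eigenvalue is simple. It follows that $E\ne-2$ and $f=\gamma v/(E-x)$. This function is not square integrable for any $E\in J$, including the endpoints. Therefore $E\notin J$, and
$$
\Phi(E)\doteq E+1-\frac{\beta^2}{E+2}=\gamma^2\Sigma(E),\qquad\Sigma(E)\doteq\int_J\frac{v(x)^2}{E-x}\,dx.
$$
Outside $J$ we have $|\Sigma|\le\Sigma(1/4)=8$, so $|\gamma^2\Sigma|\le1/5$. On $(-2,\infty)$, the function $\Phi$ is increasing, with $\Phi(1/4)\ge1/4$ and $\Phi(-1/4)<-1/4$. Thus there is no eigenvalue in $(-2,\infty)$. On $(-\infty,-2)$, the function $\Phi-\gamma^2\Sigma$ is strictly increasing, so it has at most one zero.

*Step 3: conclusion.* A unitary $U$ in the algebra generated by $\mathrm H_0$ and $\mathrm N$ commutes with the projection onto $\mathcal S$. The levels $n-1$ and $n$ are one-dimensional in $\mathcal S$. If $U\mathrm H_0U^*$ were N-diagonal, they would give two orthogonal eigenvectors of $\mathrm H_0$ in $\mathcal S$, contradicting Step 2. This proves (i).

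Suppose that $\mathrm U_t$ converged strongly to a unitary. Then $Q_t=\mathrm U_t^*$ would converge strongly as well. The rank-two projections $P_n(t)|_{\mathcal S}$ would then converge in norm to a rank-two projection $P$. Since $\mathrm H_0$ is bounded on $\mathcal S$, (4.1) shows that their derivatives would converge too, necessarily to zero. Thus $(1-P)\mathrm H_0P=0$, which again gives two orthogonal eigenvectors in $\mathcal S$. This proves (ii). ∎
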